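# Complete randomization and independent sampling: a transfer principle for selection and post-selection inference in factorial designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Since Neyman's work, guarantees that rest on randomization alone have been proved one procedure at a time, because complete randomization makes the observations dependent. The obstacle is most serious in factorial designs, where the number of arms can be comparable to the number of units and the analysis begins by selecting effects. We treat all procedures at once by comparing the law of the whole data set with the product of its marginals. For any number of arms and any replication, the likelihood ratio has a bounded second moment and converges in $L^1$ to an explicit Gaussian factor. Our conditions cover bounded outcomes observed with any fixed amount of Gaussian noise, discrete outcomes with a fixed fraction of units set aside, and unmodified binary outcomes under the conditions of Shi, Wang and Ding. Consequently, a selection rule is consistent under complete randomization if and only if it is consistent under independent sampling. Every regular estimator keeps its limit law, with Neyman's finite-population correction subtracted, whatever selection preceded it. We also give a finite-sample comparison for adaptively chosen treatments.

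## 1. Introduction

### 1.1. Factorial experiments: randomization and independence

Since Neyman (1923), randomized experiments have been analyzed in two ways. Model-based theory treats the observations as independent draws. Design-based theory fixes the potential outcomes and uses only the random assignment, under which the observations are dependent because no unit can be used twice. Design-based results have had to be proved separately for each procedure. Examples include linear estimators (Li and Ding, 2017), Lasso adjustment (Bloniarz et al., 2016), and linear and quadratic statistics with many small arms (Shi and Ding, 2022).

This is a particular burden in factorial experiments with many factors. Shi, Wang and Ding (2023) developed the design-based theory of forward selection and of Wald inference after it. They require two replicates of each of the $2^K$ treatment combinations and a model of size $o(N^{1/3})$. They observe that data splitting and selective inference are not directly available, because these methods rely on independence or on outcome models. They also leave fractional designs and pilot studies open. The same question lies behind each of these difficulties:

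> Which conclusions proved for independent observations remain true under complete randomization, when there may be as many arms as units?

### 1.2. Contributions and related literature

We answer this question in three parts.

First, we determine the likelihood ratio between complete randomization and independent sampling (Theorems 1 and 2). It is governed by one positive semidefinite matrix $R$. Under a trace bound and a Lyapunov condition, the two laws are asymptotically equal, mutually contiguous, or singular according as $\|R\|$ tends to zero, stays away from one, or tends to one.

Classical comparisons concern linear statistics (Hájek, 1960) or draws from a single urn (Diaconis and Freedman, 1980). The closest work is that of Han and Niles-Weed (2024), sharpened by Liang and Han (2025). They prove dimension-free $\chi^2$ bounds for exchangeable permutation mixtures, which is the case of Theorem 1 in which all runs are identical. We use their centered expansion, their inequality for symmetric polynomials, and their complex Gaussian device. In a factorial design each run contributes a different matrix, and these matrices do not commute. Lemma S2 is the new step that handles this. Determinantal factors related to ours occur in approximations to permanents (McCullagh, 2014; Harchaoui, Liu and Pal, 2024).

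Second, we transfer results on selection and post-selection inference. Consistency transfers in both directions for every rule (Corollary 2). Theorem 3 shows that Neyman's variance correction applies to every regular estimator, with no assumption of asymptotic linearity or selection consistency. Ding, Li and Miratrix (2017) derived this correction from the independent model for the difference in means. Our argument combines Theorem 2 with the analytic continuation familiar from proofs of Hájek's (1970) convolution theorem. The results include fractional designs with growing $K$, whereas Pashley and Bind (2023) and Chen (2026) study specified contrasts with $K$ fixed.

Third, we bound the likelihood ratio pointwise when treatments are chosen adaptively (Theorem 4). The proof adapts the entropy method of Radhakrishnan (1997).

### 1.3. Notation

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, and $\mathbf 1$ for the vector of ones. The symbol $\preccurlyeq$ denotes the Loewner order, $\rightsquigarrow$ convergence in distribution, and $\Phi$ the standard normal distribution function. Let $(N)_k=N(N-1)\cdots(N-k+1)$. The positive constants $C$ and $c$ depend only on $m$ and $\varepsilon$ in Condition 1, and $C_0$ is universal. Limits are taken along sequences of populations and designs with $N\to\infty$.

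## 2. Setup

### 2.1. Potential outcomes and factorial effects

We follow Dasgupta, Pillai and Rubin (2015). Each of $N\ge2$ units has a fixed vector $Y_i=\{Y_i(z)\}$ of potential outcomes, indexed by $z\in\{-1,1\}^K$. Let $\overline Y$ be their mean and $S$ their covariance matrix, with divisor $N-1$. For a set $\mathcal K$ of factors, the contrast and the factorial effect are
$$
g_{\mathcal K}(z)=\prod_{k\in\mathcal K}z_k,\qquad \tau_{\mathcal K}=2^{-K}\sum_z g_{\mathcal K}(z)\overline Y(z).
$$

### 2.2. Treatment assignment and independent sampling

A design is a list of runs $z_1,\dots,z_N$. A treatment combination may appear many times, once, or not at all. If unit $i$ is placed in run $j$, we obtain a record $X_j$ with density $p_{ij}$ with respect to some dominating measure. Records are independent given the placement.

The basic case is $X_j=Y_i(z_j)$. The formulation also allows added noise, and it allows unrecorded runs, for which $X_j$ is a constant. In a *conjoint design*, the combination $Z_j$ is drawn uniformly at random and is part of the record.

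Complete randomization places the units by a uniform permutation $\pi$. Independent sampling draws the unit for each run uniformly with replacement. The resulting laws $P$ and $P^*$ of $X=(X_1,\dots,X_N)$ have densities
$$
\frac1{N!}\sum_\pi\prod_j p_{\pi(j)j}(x_j)
\qquad\text{and}\qquad
\prod_j\bar p_j(x_j),\quad\text{where }\ \bar p_j=\frac1N\sum_i p_{ij}.
$$
Thus $P^*$ is the product of the marginals of $P$. Write $E^*$ for its expectation and $L=dP/dP^*$.

Let $q_j(i)=p_{ij}(X_j)/\{N\bar p_j(X_j)\}$ be the posterior probability, given $X_j$, that run $j$ used unit $i$. Define the vectors $\xi_j=q_j-\mathbf 1/N\in\mathbb R^N$ and
$$
W=\sum_j\xi_j,\qquad B_j=E^*\xi_j\xi_j^\top,\qquad R=\sum_jB_j,\qquad \beta=\frac1N+\sum_jE^*|\xi_j|^3 .
$$
Under $P^*$ the $\xi_j$ are independent and centered, so $R$ is the covariance matrix of $W$. We have $R\mathbf 1=0$, and Jensen's inequality gives $R\preccurlyeq I$.

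### 2.3. An example with discrete outcomes

**Example 1.** Let $X_j=Y_i(z_j)$. Then $q_j$ is uniform on the units that share the observed value. Hence $NB_j$ is the orthogonal projection onto the centered functions of the outcome under $z_j$, and $R$ is the average of these projections.

In particular, $\|R\|=1$ exactly when some nonconstant attribute of the units can be read off from the outcome in every run. Also, $\operatorname{tr}R^2$ is the average, over all pairs of runs, of Pearson's mean square contingency between the two potential outcomes.

## 3. The likelihood ratio of complete randomization

### 3.1. Conditions

**Condition 1 (Trace and gap).** For constants $m\ge1$ and $0<\varepsilon\le1/2$, we have $\operatorname{tr}R\le m$ and $\|R\|\le1-\varepsilon$.

**Condition 2 (Lyapunov condition).** $\beta\to0$.

Neither condition restricts $K$, the number of arms, the replication, or the effects.

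**Proposition 1 (Sufficient conditions).**

(i) Suppose $|Y_i(z)-\overline Y(z)|\le\nu$ for all $i$ and $z$, and outcomes are recorded with independent $\mathcal N(0,b^2)$ noise, where $b>0$. Then Condition 1 holds with $m=e^{4\nu^2/b^2}$ and $\varepsilon=\Phi(-\nu/b)$, and $\beta\le2m/\sqrt N$.

(ii) Suppose there is no noise, each run has at most $m$ distinct outcome values, and each value is shared by at least $r$ units. Then $\operatorname{tr}R\le m-1$ and $\beta\le1/N+m/\sqrt r$. If a fraction $\varepsilon$ of the runs is unrecorded, then
$$
\|R\|\le1-\varepsilon,\qquad \det(I-R)^{-1/2}\le\varepsilon^{-(m-1)/2}.
$$

(iii) Suppose the outcomes are binary, the design is a full factorial, and every run is recorded without noise. Assume that the ratios of group sizes are bounded, that $\min_zS(z,z)$ is bounded away from zero, and that the correlation matrix of the arm means has a bounded condition number. Then Conditions 1 and 2 hold.

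Parts (i) and (ii) also hold for conjoint designs.

The assumptions in (iii) are Conditions 1 and 3 of Shi, Wang and Ding (2023), and the outcome bound in (i) is part of their Condition 3. The noise in (i) may be measurement error, or the analyst may add it. It leaves every factorial effect unchanged, and its variance can be any positive constant.

### 3.2. Main results

**Theorem 1 (Bounded second moment).** Under Condition 1, $E^*L^2\le\exp(C_0m/\varepsilon^3)$. In particular, $P(A)\le C\,P^*(A)^{1/2}$ for every event $A$.

**Theorem 2 (Gaussian form of the likelihood ratio).** Define
$$
G=\det(I-R)^{-1/2}\exp\Big\{-\tfrac12W^\top(I-R)^{-1}W\Big\}.
$$
Under Condition 1,
$$
E^*|L-G|\le C\beta^{c}.
$$

Theorem 2 approximates the law of the entire data set in total variation: $P(A)$ is within $C\beta^c$ of $E^*(G\,1_A)$ for every event $A$.

The factor $G$ has a simple interpretation. Complete randomization is independent sampling conditioned on every unit being used once. The vector $W$ estimates from the data how far each unit's usage is from one, and $G$ penalizes large values of $W$.

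**Corollary 1 (Trichotomy).** Assume $\operatorname{tr}R\le m$ and Condition 2. Then:

(i) the total variation distance between $P$ and $P^*$ tends to zero if and only if $\|R\|\to0$;

(ii) $P$ and $P^*$ are mutually contiguous if and only if $\limsup\|R\|<1$;

(iii) the total variation distance tends to one if and only if $\|R\|\to1$.

In Example 1, part (i) says that weak pairwise association of the potential outcomes makes the whole experiment indistinguishable from independent sampling. Part (iii) shows that the gap in Condition 1 is necessary for contiguity.

The trace bound cannot be dropped either. Suppose the treatments have no effect, all units have different outcomes, and half of the runs are recorded without noise. Then $\|R\|=1/2$. Ties never occur under $P$, but they occur with probability tending to one under $P^*$. A statement about arbitrary procedures therefore requires some smoothing or coarsening of continuous outcomes.

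## 4. Selection under complete randomization

Let $\widehat{\mathbb M}$ be any working model computed from the records, possibly with auxiliary randomness. Let $\mathbb M^\star$ be any target model. Corollary 1(ii) gives the following result.

**Corollary 2 (Equivalence of selection consistency).** Under Conditions 1 and 2,
$$
P(\widehat{\mathbb M}=\mathbb M^\star)\to1\quad\Longleftrightarrow\quad P^*(\widehat{\mathbb M}=\mathbb M^\star)\to1 .
$$

Thus forward selection, the Lasso and information criteria succeed for exactly the same sequences of populations under the two laws. Sharp signal thresholds carry over with their constants. The same equivalence holds for any statement that has probability tending to one, such as an oracle inequality or a bound on the false discovery proportion.

**Remark 1.** In the setting of Proposition 1(i), the noise need not actually be added when success means that $X$ lies in a closed convex set. By separation, a point outside the set stays outside with probability at least $1/2$ after noise is added. The failure probability without noise is therefore at most twice that with noise.

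**Example 2 (Forward selection in a fractional design).** Assume $|Y_i(z)-\overline Y(z)|\le\nu$. Let $\mathbb M^\star$ consist of $\varnothing$ and the nonzero effects, and assume weak heredity. Let $\mathbb M^+$ contain $\mathbb M^\star$ and all sets obtained by adding one factor to a member of $\mathbb M^\star$. Suppose that, over the runs, each contrast in $\mathbb M^+$ is orthogonal to every other contrast in $\mathbb M^\star$. Then $|\mathbb M^\star|\le N$ and $|\mathbb M^+|\le2KN$.

Starting from $\varnothing$, keep a child $\mathcal K$ of a retained effect when
$$
|\widehat\tau_{\mathcal K}|>t,\qquad \widehat\tau_{\mathcal K}=\frac1N\sum_jg_{\mathcal K}(z_j)X_j,\qquad t=3\nu\sqrt{\frac{\log(NK)}N}.
$$
Under $P^*$ with $b=\nu$, a sub-Gaussian union bound shows that $\max_{\mathbb M^+}|\widehat\tau_{\mathcal K}-\tau_{\mathcal K}|>t$ has probability at most $4(NK)^{-5/4}$. By Theorem 1 and Remark 1, the rule is consistent under complete randomization, on the unmodified data, whenever the nonzero effects exceed $2t$ in magnitude. No replication is needed, and $N$ may be far smaller than $2^K$.

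This simple rule could also be analyzed by concentration inequalities for permutations. The example illustrates that the calculation for independent data already suffices.

## 5. Post-selection inference

Contiguity does not preserve a fixed confidence level. For that we need the explicit factor in Theorem 2.

### 5.1. Neyman's correction for regular procedures

A *reweighting* is a vector $h\in\mathbb R^N$ with $h^\top\mathbf 1=0$ and $|h|\le1$. Let $P^*_h$ denote independent sampling in which each run draws unit $i$ with probability $(1+h_i)/N$. This is a local perturbation, which moves each mean $\overline Y(z)$ by at most $\{S(z,z)/N\}^{1/2}$.

**Theorem 3 (Transfer of limit laws).** Assume Conditions 1 and 2. Let $T$ be a real function of the records, and let $a\in\mathbb R^N$ be deterministic with $a^\top\mathbf 1=0$. Suppose there is a law $\mathcal L$ such that, for every sequence of reweightings,
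$$
T-a^\top h\rightsquigarrow\mathcal L\quad\text{under }P_h^* .
$$
Then $|a|$ is bounded and, with $\zeta$ an independent standard normal variable,
$$
T+|a|\,\zeta\rightsquigarrow\mathcal L\quad\text{under }P .
$$

Complete randomization thus removes a Gaussian component of variance $|a|^2$ from the limit law and changes nothing else. When $a=0$, the limit law is the same under $P$ and $P^*$, whether or not it is normal.

Now consider a causal parameter $\gamma=f^\top\overline Y$. Its value in the reweighted population is $\gamma_h=N^{-1}\sum_i(1+h_i)f^\top Y_i$.

**Corollary 3 (Wald intervals after any selection).** Assume Conditions 1 and 2. Suppose that, for some deterministic $v>0$ and every sequence of reweightings, $(\widehat\gamma-\gamma_h)/v\rightsquigarrow\mathcal N(0,1)$ under $P_h^*$. Suppose also that $\widehat v/v\to1$ in probability under $P^*$. Then
$$
\liminf P\big(|\widehat\gamma-\gamma|\le z_{1-\alpha/2}\,\widehat v\big)\ge1-\alpha .
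$$
Along any subsequence on which $f^\top Sf/(Nv^2)\to r$, we have $(\widehat\gamma-\gamma)/v\rightsquigarrow\mathcal N(0,1-r)$ under $P$.

The design-based asymptotic variance is therefore $v^2-f^\top Sf/N$, which is Neyman's formula. The assumption on the estimator is regularity in Hájek's sense, and it concerns independent samples only.

**Example 3 (Data splitting without selection consistency).** Take a conjoint design under Proposition 1(i), with arbitrary $K$ and records $(Z_j,Y_j^{\rm obs})$. Split the runs into halves. On each half, apply any selection and fitting rule, and let $\widehat\mu_j$ be the fit from the half that excludes run $j$. Suppose only that its mean squared error for $\overline Y$, averaged over $z$, tends to zero in probability under $P^*$. The cross-fitted estimator (Chernozhukov et al., 2018) is
$$
\widehat\tau_{\mathcal K}=\frac1N\sum_j\Big[g_{\mathcal K}(Z_j)\{Y_j^{\rm obs}-\widehat\mu_j(Z_j)\}+2^{-K}\sum_zg_{\mathcal K}(z)\widehat\mu_j(z)\Big].
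$$
By Chebyshev's inequality conditional on the other half, $\widehat\tau_{\mathcal K}-\tau_{\mathcal K}$ equals the average of $g_{\mathcal K}(Z_j)\{Y_j^{\rm obs}-\overline Y(Z_j)\}$ up to $o_{P^*}(N^{-1/2})$. The same holds under $P_h^*$, which is contiguous to $P^*$ (Section A.5).

Corollary 3 therefore applies with $f=2^{-K}g_{\mathcal K}$ and $Nv^2=E^*\{Y_j^{\rm obs}-\overline Y(Z_j)\}^2$. The design-based asymptotic variance is that of a balanced full factorial with $N$ units and the same noise, even when $2^K\gg N$.

### 5.2. Arbitrary procedures

For a procedure that is not regular, Theorem 2 gives
$$
P(A)\le\det(I-R)^{-1/2}P^*(A)+C\beta^c . \tag{1}
$$
Consider binary outcomes with means bounded away from zero and one, and set aside a fraction $\varepsilon$ of the units. By Proposition 1(ii), any procedure with error probability $\alpha\sqrt\varepsilon$ under independence has design-based error probability at most $\alpha+o(1)$. This applies to the unconditional error rates of data splitting and of selective tests (Fithian, Sun and Taylor, 2014).

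The factor in (1) cannot be reduced in general. In Proposition 1(ii), take no treatment effects and $m$ equally frequent values. Then $R$ is $1-\varepsilon$ times a projection of rank $m-1$. For $A=\{|W|\le t\}$, Theorem 2 shows that $P(A)/P^*(A)\to\varepsilon^{-(m-1)/2}$ as $N\to\infty$ and then $t\to0$.

### 5.3. Pilot studies and adaptive designs

Suppose the units enter in uniformly random order and the first $n=(1-\varepsilon)N$ are treated, where $0<\varepsilon<1$. The $j$th treatment combination $z_j$ may depend on earlier records and on auxiliary randomness. Let $p_{iz}$ be the density of the record of unit $i$ under $z$, and let $\bar p_z$ be its average over units. Under $P^*$, the same adaptive rule receives a fresh draw from $\bar p_{z_j}$ at step $j$.

**Theorem 4 (Finite-sample domination).** If $p_{iz}\le\Lambda\bar p_z$ for all $i$ and $z$, and $N\ge e^3\Lambda/\varepsilon^2$, then
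$$
dP/dP^*\le\varepsilon^{-2(\Lambda-1)} .
$$

For discrete outcomes, $1/\Lambda$ is the smallest nonzero frequency of an outcome value. Every bound on an expected nonnegative loss then transfers with this factor, for any number of arms. The example in Section 5.2 has $\Lambda=m$, so the exponent is within a factor of four of the best possible.

## 6. Discussion

Under Conditions 1 and 2, design-based selection and regular inference in factorial experiments reduce to their counterparts for independent data. The independent model has the finite-population marginals, so it is generally heteroskedastic and non-Gaussian. A model-based theorem transfers only if it covers those marginals.

Two limitations remain. First, the constants in Theorems 1 and 2 are large when the noise is small, and we have not optimized them or the exponent $c$. Second, continuous covariates identify the units and so violate the trace bound when they are included in the records. Covariate selection will need a different comparison law.

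## References

Bloniarz, A., Liu, H., Zhang, C.-H., Sekhon, J. S. and Yu, B. (2016). Lasso adjustments of treatment effect estimates in randomized experiments. *Proc. Natl. Acad. Sci. USA* 113.

Chen, X. (2026). The precision of fractional factorial designs under randomization. arXiv:2611.01949.

Chernozhukov, V., Chetverikov, D., Demirer, M., Duflo, E., Hansen, C., Newey, W. and Robins, J. (2018). Double/debiased machine learning for treatment and structural parameters. *Econom. J.* 21.

Dasgupta, T., Pillai, N. S. and Rubin, D. B. (2015). Causal inference from $2^K$ factorial designs by using potential outcomes. *J. R. Stat. Soc. B* 77.

Diaconis, P. and Freedman, D. (1980). Finite exchangeable sequences. *Ann. Probab.* 8.

Ding, P., Li, X. and Miratrix, L. W. (2017). Bridging finite and super population causal inference. *J. Causal Inference* 5.

Fithian, W., Sun, D. and Taylor, J. (2014). Optimal inference after model selection. arXiv:1410.2597.

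Hájek, J. (1960). Limiting distributions in simple random sampling from a finite population. *Publ. Math. Inst. Hungar. Acad. Sci.* 5.

Hájek, J. (1970). A characterization of limiting distributions of regular estimates. *Z. Wahrsch. Verw. Gebiete* 14.

Han, Y. and Niles-Weed, J. (2024). Approximate independence of permutation mixtures. arXiv:2408.09341.

Harchaoui, Z., Liu, L. and Pal, S. (2024). Asymptotics of discrete Schrödinger bridges via chaos decomposition. *Bernoulli* 30.

Li, X. and Ding, P. (2017). General forms of finite population central limit theorems with applications to causal inference. *J. Amer. Statist. Assoc.* 112.

Liang, Y. and Han, Y. (2025). Sharp mean-field analysis of permutation mixtures and permutation-invariant decisions. arXiv:2509.12584.

McCullagh, P. (2014). An asymptotic approximation for the permanent of a doubly stochastic matrix. *J. Stat. Comput. Simul.* 84.

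Neyman, J. (1923). On the application of probability theory to agricultural experiments. Translated in *Statist. Sci.* 5 (1990).

Pashley, N. E. and Bind, M.-A. C. (2023). Causal inference for multiple treatments using fractional factorial designs. *Canad. J. Statist.* 51.

Radhakrishnan, J. (1997). An entropy proof of Bregman's theorem. *J. Combin. Theory Ser. A* 77.

Shi, L. and Ding, P. (2022). Berry–Esseen bounds for design-based causal inference with possibly diverging treatment levels and varying group sizes. arXiv:2209.12345.

Shi, L., Wang, J. and Ding, P. (2023). Forward selection and post-selection inference in factorial designs. arXiv:2301.12045.

---

# Supplementary material

Section A.1 sets up an orthogonal expansion of $L$. Sections A.2–A.6 prove the theorems and corollaries, and Section A.7 proves Proposition 1.

## A. Proofs

### A.1. Preliminaries

Let $\|\cdot\|_2$ be the norm of $L^2(P^*)$. We identify a real $k$-linear form $t$ on $\mathbb R^N$ with its tensor. For a positive semidefinite matrix $\Sigma$, define the seminorm
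$$
[t]_\Sigma=\langle t,\Sigma^{\otimes k}t\rangle^{1/2}.
$$
Let $\varphi_k(\Sigma)\ge0$ be the coefficient of $x^k$ in $\det(I-x\Sigma)^{-1}$. Let $e_k$ be the elementary symmetric polynomial of degree $k$.

For symmetric $t$, put $U(t)=\sum_{|J|=k}t(\xi_j:j\in J)$, where $J$ ranges over sets of runs. Terms with different $J$ are orthogonal, so
$$
\|U(t)\|_2^2=\sum_{|J|=k}\Big\langle t,\bigotimes_{j\in J}B_j\,t\Big\rangle\le\frac{[t]_R^2}{k!}. \tag{S1}
$$
The inequality adds the nonnegative terms with repeated runs.

Since $L=E_\pi\prod_j\{1+N\xi_j(\pi(j))\}$, expanding the product gives the orthogonal decomposition $L=1+\sum_{k=1}^NU(t_k)$, where
$$
t_k=\frac{N^k}{(N)_k}s_k,\qquad s_k(v_1,\dots,v_k)=\sum_{i_1,\dots,i_k\text{ distinct}}v_1(i_1)\cdots v_k(i_k).
$$

The next lemma restates tools of Han and Niles-Weed (2024).

**Lemma S1.** Let $t$ be symmetric. Suppose $|t(v,\dots,v)|^2\le M|v|^{2k}$ for all $v\in\mathbb C^N$ with $\mathbf 1^\top v=0$. If $\Sigma\mathbf 1=0$, then $[t]_\Sigma^2\le M\varphi_k(\Sigma)$. For $t=t_k$, one may take $M=e\sqrt k\,N^k/\binom Nk$.

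*Proof.* Let $v$ be a circular complex Gaussian vector with covariance $\Sigma$. Its coordinates sum to zero. Wick's formula gives $E|t(v,\dots,v)|^2=k!\,[t]_\Sigma^2$. The identity $Ee^{x|v|^2}=\det(I-x\Sigma)^{-1}$ gives $E|v|^{2k}=k!\,\varphi_k(\Sigma)$. This proves the first claim.

For the second claim, note that $t_k(v,\dots,v)=N^ke_k(v)/\binom Nk$, and normalize so that $|v|^2=N$. Because $\mathbf 1^\top v=0$, the arithmetic–geometric mean inequality gives $\prod_i|1+xv_i|^2\le(1+|x|^2)^N$ for complex $x$. Cauchy's estimate, optimized over $|x|$, yields
$$
|e_k(v)|^2\le\frac{N^N}{k^k(N-k)^{N-k}}=\binom Nk\frac{w_N}{w_kw_{N-k}},\qquad w_n=\frac{e^{-n}n^n}{n!}.
$$
The sequence $w_n$ is decreasing, and $w_k\ge1/(e\sqrt k)$. ∎

### A.2. Proof of Theorem 1

The moment bound follows by summing the next lemma over $k$. The bound on $P(A)$ is then the Cauchy–Schwarz inequality.

**Lemma S2.** Under Condition 1, for $1\le k\le N$,
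$$
\|U(t_k)\|_2^2\le\exp(C_0m/\varepsilon^3)\,e^{-\varepsilon k/3}.
$$

*Proof.* Using (S1) directly would lose the factor $N^k/(N)_k$, which can be exponential in $N$. We therefore allow repeated runs only on the subspace where $R$ is small. The complementary subspace has bounded dimension, and there we use a trace bound.

**Step 1: Split the space.** Put $\delta=\varepsilon/10$ and $\lambda=e^{-9\delta}$, so that $(1+\delta)\|R\|\le\lambda$. Let $\Pi$ be the spectral projection of $R$ onto eigenvalues above $\delta^2/4$. Its rank $d$ is at most $4m/\delta^2$. With $\Pi'=I-\Pi$,
$$
B_j\preccurlyeq B_j'+B_j'',\qquad B_j'=(1+\delta)\Pi B_j\Pi,\qquad B_j''=(1+\delta^{-1})\Pi'B_j\Pi'.
$$
Let $R''=\sum_jB_j''$ and $M_l=\sum_{|J|=l}\bigotimes_{j\in J}B_j'$.

Tensor products of positive semidefinite matrices preserve the Loewner order. Substitute $B_j'+B_j''$ into the equality in (S1) and expand, using the symmetry of $t_k$ to put the primed factors first. All terms are nonnegative, so we may drop every distinctness constraint that involves a double-primed factor. This gives
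$$
\|U(t_k)\|_2^2\le\sum_{l+r=k}\frac1{r!}\big\langle t_k,\{M_l\otimes (R'')^{\otimes r}\}t_k\big\rangle. \tag{S2}
$$

**Step 2: Bound the primed factors.** The tensor $t_k$ is symmetric in its first $l$ arguments. Hence only the compression of $M_l$ to the symmetric $l$-tensors over the range of $\Pi$ matters in (S2). That space has dimension at most $\binom{k+d}d$.

By Schur's lemma, the projection onto that space equals its dimension times the average of $u^{\otimes l}(u^{\otimes l})^*$ over complex unit vectors $u$ in the range of $\Pi$. The trace of the compression, and hence its norm, is therefore at most
$$
\binom{k+d}d\sup_ue_l(u^*B_1'u,\dots,u^*B_N'u)\le\binom{k+d}d\binom Nl\Big(\frac\lambda N\Big)^l .
$$
The last step is Maclaurin's inequality for nonnegative numbers with sum at most $\lambda$. The same norm bound is trivial if $l=0$ or $d=0$. Consequently,
$$
\|U(t_k)\|_2^2\le\binom{k+d}d\sum_{l+r=k}\frac{\binom Nl}{N^l\,r!}\big\langle t_k,\{(\lambda\Pi)^{\otimes l}\otimes(R'')^{\otimes r}\}t_k\big\rangle. \tag{S3}
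$$

**Step 3: Recombine.** We have
$$
\frac{\binom Nl}{N^l\,r!}=\frac{\binom Nk}{N^k}\binom kl\frac{N^r}{(N-l)_r},
\qquad
\frac{N^r}{(N-l)_r}\le\delta^{-r}e^{2\delta k}.
$$
To check the inequality, note that the ratio is at most $2^r$ when $k\le N/2$. When $k>N/2$, it is at most $N^r/r!\le\delta^{-r}e^{\delta N}$.

Put $\Sigma=\lambda\Pi+R''/\delta$, which satisfies $\Sigma\mathbf 1=0$. By (S3), the symmetry of $t_k$ and Lemma S1,
$$
\|U(t_k)\|_2^2\le\binom{k+d}de^{2\delta k}\frac{\binom Nk}{N^k}[t_k]_\Sigma^2\le e\sqrt k\binom{k+d}de^{2\delta k}\varphi_k(\Sigma). \tag{S4}
$$

**Step 4: Bound the coefficients.** We have $\|R''/\delta\|\le(1+\delta)/4\le\lambda$. Hence $\|\Sigma\|\le\lambda$, and also $\operatorname{tr}\Sigma\le6m/\delta^2$. Take $x=e^{8\delta}\le3/2$. Every eigenvalue $y$ of $x\Sigma$ is at most $e^{-\delta}$, so $-\log(1-y)\le2y/\delta$. Therefore
$$
\varphi_k(\Sigma)\le x^{-k}\det(I-x\Sigma)^{-1}\le e^{-8\delta k}\exp(18m/\delta^3).
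$$
In addition, $\sqrt k\le\delta^{-1/2}e^{\delta k}$, and
$$
\binom{k+d}d\le e^{\delta k}(1-e^{-\delta})^{-d-1}\le e^{\delta k}(2/\delta)^{d+1}.
$$
Substituting these bounds into (S4) gives $\exp(C_0m/\varepsilon^3)e^{-4\delta k}$, and $4\delta\ge\varepsilon/3$. ∎

### A.3. Proof of Theorem 2

Condition 1 gives $G\le C$, so we may assume $\beta<1/2$. Let $\zeta\sim\mathcal N(0,I_N)$ be independent of the data, and define
$$
H=E_\zeta\prod_j(1+\mathrm i\,\zeta^\top\xi_j)=1+\sum_{k=1}^NU(t_k^\circ).
$$
By Wick's formula, $t_k^\circ(v_1,\dots,v_k)$ is the sum, over all pairings of $\{1,\dots,k\}$, of the product of $-v_a^\top v_b$ over the pairs $\{a,b\}$. We compare $L$ with $H$, and then $H$ with $G$.

**Step 1: High degrees.** The form $t_k^\circ$ vanishes for odd $k$. For even $k$ it has $(k-1)!!\le\sqrt{k!}$ terms, so Lemma S1 applies with $M=k!$. By (S1),
$$
\|U(t_k^\circ)\|_2^2\le\varphi_k(R)\le e^{-\varepsilon k/3}\det(I-e^{\varepsilon/3}R)^{-1}\le Ce^{-\varepsilon k/3}. \tag{S5}
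$$
In particular, $\|H\|_2\le C$.

**Step 2: Low degrees.** Since $E^*q_j(i)=1/N$, we have $\sum_jE^*|\xi_j(i)|\le2$. The Cauchy–Schwarz inequality gives $R_{ii}\le\rho:=\sqrt{2\beta}$. Hence $|R_{ii'}|\le\rho$ for all $i$ and $i'$.

The indicator that $i_1,\dots,i_k$ are distinct equals $\det(1\{i_a=i_b\})_{a,b\le k}$. Expanding the determinant gives
$$
s_k=\sum_\sigma\operatorname{sgn}(\sigma)\,d_\sigma,\qquad d_\sigma(v_1,\dots,v_k)=\prod_{\text{cycles }\mathcal C\text{ of }\sigma}\ \sum_i\prod_{a\in\mathcal C}v_a(i).
$$
The permutations whose cycles all have length two sum to $t_k^\circ$.

The seminorm $[d_\sigma]_R$ factorizes over cycles, and a cycle of length $\ell$ contributes $\{\sum_{i,i'}(R_{ii'})^\ell\}^{1/2}$. This is zero for $\ell=1$. For $\ell\ge2$ it is at most $m\rho^{(\ell-2)/2}$, because $\operatorname{tr}R^2\le m$. The triangle inequality and the exponential formula for permutations give, for every $x>0$,
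$$
[s_k-t_k^\circ]_R\le k!\,x^{-k}e^{mx^2/2}\Big\{\exp\Big(m\sum_{\ell\ge3}\rho^{(\ell-2)/2}\frac{x^\ell}\ell\Big)-1\Big\}.
$$
Suppose $k\rho\le1/4$ and take $x=\sqrt k$. The inner sum is at most $k\sqrt{k\rho}\le k/2$. Using (S1), $k!\le k^k$ and $e^y-1\le ye^y$, we obtain
$$
\|U(s_k-t_k^\circ)\|_2\le mk^{3/2}e^{mk}\rho^{1/2}\le e^{3mk}\rho^{1/2}.
$$
Moreover, $\|U(t_k-s_k)\|_2\le(k^2/N)\|U(t_k)\|_2$. By Lemma S2, these last terms sum to at most $C/N$.

Use these bounds for $k\le k_0=\lfloor\log(1/\rho)/(12m)\rfloor$, a range in which $k\rho\le1/4$. Use Lemma S2 and (S5) for $k>k_0$. The result is
$$
\|L-H\|_2\le C\big(\rho^{1/4}+N^{-1}+e^{-\varepsilon k_0/6}\big)\le C\beta^c. \tag{S6}
$$

**Step 3: Evaluate $H$.** Put $\widehat R=\sum_j\xi_j\xi_j^\top$, $\Delta=\widehat R-R$ and $D=\|\Delta\|_F+|\operatorname{tr}\Delta|$. Symmetrization and Jensen's inequality give
$$
E^*D^{3/2}\le CE^*\Big(\sum_j|\xi_j|^4\Big)^{3/4}\le C\beta .
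$$
Hence $P^*(D>\varepsilon/2)\le C\beta$. On the event $D\le\varepsilon/2$, every matrix $R_s=R+s\Delta$ with $0\le s\le1$ is positive semidefinite, with norm at most $1-\varepsilon/2$ and trace at most $m+1$. Let $G_s$ denote $G$ with $R$ replaced by $R_s$.

For real $u$,
$$
|1+\mathrm iu|\le e^{u^2/2},\qquad |1+\mathrm iu-e^{\mathrm iu+u^2/2}|\le C|u|^3e^{u^2/2}.
$$
Gaussian integration shows that $G_1=E_\zeta\exp(\mathrm i\zeta^\top W+\zeta^\top\widehat R\zeta/2)$. Telescoping the product in $H$ therefore gives, on the event $D\le\varepsilon/2$,
$$
|H-G_1|\le C\sum_jE_\zeta\Big\{|\zeta^\top\xi_j|^3e^{\zeta^\top\widehat R\zeta/2}\Big\}\le C\sum_j|\xi_j|^3 .
$$
For the last inequality, the exponential weight changes the covariance of $\zeta$ to $(I-\widehat R)^{-1}\preccurlyeq(2/\varepsilon)I$, and its total mass is $\det(I-\widehat R)^{-1/2}\le C$.

On the same event,
$$
2\frac d{ds}\log G_s=\operatorname{tr}\Delta+\operatorname{tr}\{R_s(I-R_s)^{-1}\Delta\}-W^\top(I-R_s)^{-1}\Delta(I-R_s)^{-1}W .
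$$
Since $\|R_s\|_F\le C$, the right side has absolute value at most $C(1+|W|^2)D$. Also $G_s\le Ce^{-|W|^2/2}$. Hence $|G_1-G|\le CD$.

On the event $D>\varepsilon/2$, use the Cauchy–Schwarz inequality and $\|H-G\|_2\le C$. Altogether $E^*|H-G|\le C\beta^{1/2}$, which with (S6) proves the theorem. ∎

### A.4. Proof of Corollary 1

For a spectral projection $\Pi$ of $R$, let $G_\Pi$ denote $G$ with $(W,R)$ replaced by $(\Pi W,\Pi R)$. Then $G=G_\Pi G_{I-\Pi}$.

**Lemma S3.** Under Condition 1,
$$
\big|E^*(G_\Pi-1)^2-\{\det(I-\Pi R^2)^{-1/2}-1\}\big|\le C\beta .
$$

*Proof.* As a function of $W$, $(G_\Pi-1)^2$ has a third derivative bounded by $C$ in operator norm. Replace the $\xi_j$ one at a time by independent $\mathcal N(0,B_j)$ vectors. Their third absolute moments are at most $3^{3/4}(\operatorname{tr}B_j)^{3/2}\le3^{3/4}E^*|\xi_j|^3$. By Taylor's theorem, the expectation changes by at most $C\beta$ in total. When $W\sim\mathcal N(0,R)$, Gaussian integration gives $EG_\Pi=1$ and $EG_\Pi^2=\det(I-\Pi R^2)^{-1/2}$. ∎

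Suppose $\limsup\|R\|<1$. Theorem 1 shows that $P$ is contiguous to $P^*$. For the converse, note that $G\ge e^{-|W|^2/(2\varepsilon)}$ and $E^*|W|^2\le m$. Theorem 2 then gives, for every $r>0$,
$$
P^*(A)\le m/r+e^{r/(2\varepsilon)}\{P(A)+C\beta^c\}.
$$
This proves mutual contiguity.

In this regime $G$ is bounded. By Theorem 2, the total variation distance tends to zero exactly when $E^*(G-1)^2\to0$. By Lemma S3 and $\|R\|^2\le\operatorname{tr}R^2\le m\|R\|$, this happens exactly when $\|R\|\to0$.

Now suppose $\|R\|\to1$, and let $u$ be a leading unit eigenvector, so that $u^\top\mathbf 1=0$. Lyapunov's theorem gives $u^\top W\rightsquigarrow\mathcal N(0,1)$ under $P^*$.

Under $P$, put $r_j=u_{\pi(j)}-u^\top\xi_j$. Since $u^\top\xi_j$ is the conditional mean of $u_{\pi(j)}$ given $X_j$, we have $Er_j=0$ and $\sum_jEr_j^2=1-\|R\|$. With $\bar r_j(i)=E\{r_j\mid\pi(j)=i\}$, for $j\ne l$,
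$$
E\,r_jr_l=-\frac{\sum_i\bar r_j(i)\bar r_l(i)}{N(N-1)}\le\frac{Er_j^2+Er_l^2}{2(N-1)}.
$$
Because $\sum_ju_{\pi(j)}=0$, we have $u^\top W=-\sum_jr_j$. Hence $E(u^\top W)^2\le2(1-\|R\|)\to0$, and the total variation distance tends to one.

The remaining implications follow by passing to subsequences on which $\|R\|$ converges. ∎

### A.5. Proofs of Theorem 3 and Corollary 3

**Step 1: Reweighting.** The likelihood ratio $dP_h^*/dP^*$ is $\prod_j(1+h^\top\xi_j)$. Its second moment is $\prod_j(1+h^\top B_jh)\le e$. It is therefore uniformly integrable, and $P_h^*$ is contiguous to $P^*$. Condition 2 and the bound on $D$ in Section A.3 give
$$
\log(dP_h^*/dP^*)=h^\top W-\tfrac12h^\top Rh+o_{P^*}(1). \tag{S7}
$$

Taking $h=0$ in the hypothesis shows that $T$ is tight under $P^*$, and hence under every $P_h^*$. Taking $h=a/|a|$, or zero when $a=0$, shows that $T-|a|$ is tight under that $P_h^*$. Thus $|a|$ is bounded.

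**Step 2: A finite-dimensional limit.** Fix $0<\eta<1/2$. Let $\Pi$ project onto the eigenvectors $u_1,\dots,u_d$ of $R$ with eigenvalues above $\eta$, so that $d\le m/\eta$. Let $u_0$ be the unit vector in the direction of $(I-\Pi)a$, or zero if $(I-\Pi)a=0$.

Every subsequence has a further subsequence on which $d$ is constant and
$$
a^\top u_l\to\alpha_l,\qquad u_l^\top Ru_l\to\lambda_l,\qquad (T,u_0^\top W,\dots,u_d^\top W)\rightsquigarrow(T_\infty,V_0,\dots,V_d)\ \text{ under }P^* .
$$
By Lyapunov's theorem, the $V_l$ are independent $\mathcal N(0,\lambda_l)$ variables. Also $\lambda_0\le\eta$ and $|a|^2\to\sum_{l=0}^d\alpha_l^2$.

Let $\psi$ be the characteristic function of $\mathcal L$. Apply the hypothesis with $h=\sum_lx_lu_l$, where $|x|\le1$. By (S7) and uniform integrability, for every real $s$,
$$
E\exp\Big\{\mathrm isT_\infty+\sum_l\big(x_lV_l-\tfrac12\lambda_lx_l^2\big)\Big\}=\psi(s)\exp\Big(\mathrm is\sum_l\alpha_lx_l\Big). \tag{S8}
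$$
Both sides are entire in $x$, so (S8) holds for all $x\in\mathbb C^{d+1}$.

Choose $s_0>0$ with $|\psi(s_0)|\ge1/2$. In (S8), take $s=s_0$, $x_0=-\mathrm is_0\alpha_0/\eta$, and the other coordinates zero. Comparing absolute values gives
$$
\alpha_0^2\le(2\log2)\,\eta/s_0^2. \tag{S9}
$$

**Step 3: Apply the Gaussian factor.** Jointly with $T$, the bounded variable $G_\Pi$ converges in distribution to
$$
E_\zeta\exp\sum_{l=1}^d\big(\mathrm i\zeta_lV_l+\tfrac12\lambda_l\zeta_l^2\big),
$$
where the $\zeta_l$ are independent standard normal variables. This integral converges absolutely because $\lambda_l\le1-\varepsilon$. Fubini's theorem and (S8) with $x=(0,\mathrm i\zeta_1,\dots,\mathrm i\zeta_d)$ give
$$
E^*(e^{\mathrm isT}G_\Pi)\to\psi(s)\,E_\zeta\exp\Big(-s\sum_{l=1}^d\alpha_l\zeta_l\Big)=\psi(s)\exp\Big(\frac{s^2}2\sum_{l=1}^d\alpha_l^2\Big).
$$
Since $\operatorname{tr}\{(I-\Pi)R^2\}\le m\eta$, Theorem 2 and Lemma S3 give $\limsup E^*|L-G_\Pi|\le C\sqrt\eta$. Together with (S9), this shows that for each fixed $s$,
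$$
\limsup\big|E_Pe^{\mathrm isT}-\psi(s)e^{s^2|a|^2/2}\big|=O(\sqrt\eta).
$$
The implied constant does not depend on $\eta$ or on the subsequence. Letting $\eta\to0$ and multiplying by $e^{-s^2|a|^2/2}$ proves Theorem 3.

For Corollary 3, take $T=(\widehat\gamma-\gamma)/v$ and $a_i=(f^\top Y_i-\gamma)/(Nv)$. Then
$$
a^\top h=\frac{\gamma_h-\gamma}v,\qquad |a|^2=\frac{(N-1)f^\top Sf}{N^2v^2}.
$$
Along a subsequence with $|a|^2\to r$, we obtain $E_Pe^{\mathrm isT}\to e^{-s^2(1-r)/2}$. This forces $r\le1$ and gives the stated limit. Theorem 1 shows that $\widehat v/v\to1$ in probability under $P$ as well. The coverage bound follows because $|a|$ is bounded. ∎

### A.6. Proof of Theorem 4

Fix a realized sequence of treatments and records, and put $q_j(i)=p_{iz_j}(x_j)/\{N\bar p_{z_j}(x_j)\}$. Each $q_j$ is a probability vector with entries at most $\Lambda/N$. The probabilities of the treatment choices cancel in the likelihood ratio, so
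$$
L=\frac{N^n}{(N)_n}\sum_\pi\prod_{j=1}^nq_j(\pi(j)),
$$
where $\pi$ ranges over injections from runs to units. We may assume $L>0$ and $n\ge2$.

Let $\omega$ be the law on injections proportional to the summand, and let $\omega_j$ be the law of $\pi(j)$ under $\omega$. Write $\operatorname{Ent}$ for entropy and $\operatorname{KL}$ for relative entropy. A direct calculation gives
$$
\log L=\operatorname{Ent}(\omega)-\sum_j\operatorname{Ent}(\omega_j)-\sum_j\operatorname{KL}(\omega_j\|q_j)-\sum_{t=0}^{n-1}\log\Big(1-\frac tN\Big). \tag{S10}
$$

Reveal the coordinates of $\pi\sim\omega$ in an independent, uniformly random order. Bound each conditional entropy by the cross-entropy with $\omega_j$ restricted to the unused units. The chain rule gives
$$
\operatorname{Ent}(\omega)-\sum_j\operatorname{Ent}(\omega_j)\le\sum_jE\log\Big\{1-\sum_{l\text{ before }j}\omega_j(\pi(l))\Big\}.
$$

Put $u=\mathbf 1/N$ and $V=\sum_j|\omega_j-u|^2$. Since $|\sum_j\omega_j|^2\ge n^2/N$, the average of $\omega_j^\top\omega_l$ over $j\ne l$ is at least $1/N-V/\{n(n-1)\}$. By Jensen's inequality, the term in position $t+1$ of the random order is at most
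$$
\log\Big\{1-\frac tN+\frac{tV}{n(n-1)}\Big\}.
$$
Substitute this into (S10), and use $\log(1+y)\le y$ and $\sum_{t=1}^{n-1}(N-t)^{-1}\le\log(1/\varepsilon)$. We obtain
$$
\log L\le\theta V-\sum_j\operatorname{KL}(\omega_j\|q_j),\qquad \theta=\frac Nn\log\frac1\varepsilon\le1+\log\frac1\varepsilon .
$$

For $0\le x\le1$ and $0<y\le\Lambda/N$, Taylor's formula gives
$$
x\log\frac xy-x+y\ge(x-y)^2\int_0^1\frac{1-s}{y+s}\,ds\ge\Big(\log\frac N\Lambda-1\Big)(x-y)^2\ge2\theta(x-y)^2 .
$$
The last step uses $N\ge e^3\Lambda/\varepsilon^2$. Since $\omega_j(i)=0$ whenever $q_j(i)=0$, it follows that $\operatorname{KL}(\omega_j\|q_j)\ge2\theta|\omega_j-q_j|^2$.

Finally, $|\omega_j-u|^2\le2|\omega_j-q_j|^2+2|q_j-u|^2$ and $|q_j-u|^2\le(\Lambda-1)/N$. Hence
$$
\log L\le\frac{2\theta n(\Lambda-1)}N=2(\Lambda-1)\log\frac1\varepsilon,
$$
as claimed. ∎

### A.7. Proof of Proposition 1

(i) Fix a run and center its potential outcomes. Let $\phi_b$ be the $\mathcal N(0,b^2)$ density. Jensen's inequality gives $\bar p_j\ge e^{-\nu^2/(2b^2)}\phi_b$. Therefore
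$$
E^*\{Nq_j(i)\}^3=\int\frac{p_{ij}^3}{\bar p_j^2}\le e^{\nu^2/b^2}\int\frac{p_{ij}^3}{\phi_b^2}\le e^{4\nu^2/b^2}=m .
$$
Since $|\xi_j|\le|q_j|$, Hölder's inequality gives $E^*|\xi_j|^3\le mN^{-3/2}$ and $E^*|\xi_j|^2\le m/N$. These inequalities bound $\beta$ and $\operatorname{tr}R$.

For the gap, let $u$ be a unit vector orthogonal to $\mathbf 1$, and put $\underline q_j=\min_iq_j(i)$. By the Cauchy–Schwarz inequality,
$$
(u^\top\xi_j)^2=\Big[\sum_i\{q_j(i)-\underline q_j\}u_i\Big]^2\le\sum_i\{q_j(i)-\underline q_j\}u_i^2 .
$$
Also $NE^*\underline q_j=\int\min_ip_{ij}\ge2\Phi(-\nu/b)$. Taking expectations and summing over $j$ gives $u^\top Ru\le1-2\Phi(-\nu/b)$.

(ii) By Example 1, $NB_j$ is a projection of rank at most $m-1$ for a recorded run. It is zero for an unrecorded run. Also $|\xi_j|^2\le1/r$. These facts give the bounds on $\operatorname{tr}R$, $\beta$ and $\|R\|$.

With a fraction $\varepsilon$ unrecorded, the eigenvalues of $R$ lie in $[0,1-\varepsilon]$ and sum to at most $(1-\varepsilon)(m-1)$. On this interval, convexity gives $-\log(1-y)\le y\log(1/\varepsilon)/(1-\varepsilon)$. The determinant bound follows.

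For a conjoint design, condition on $Z_j$ in (i) and (ii) and then average the bounds on $B_j$ and $E^*|\xi_j|^3$.

(iii) Let $N(z)$ be the size of arm $z$. Let $u_z$ be its centered vector of potential outcomes, scaled to unit length. By Example 1, $R=\sum_z\{N(z)/N\}u_zu_z^\top$.

Put $D_0=\operatorname{diag}\{S(z,z)/N(z)\}$. The nonzero eigenvalues of $R$ are those of the Gram matrix $D_0^{-1/2}(S/N)D_0^{-1/2}$. The covariance matrix of the arm means is $D_0-S/N$ (Li and Ding, 2017). If the corresponding correlation matrix has condition number at most $\kappa$, its smallest eigenvalue is at least $1/\kappa$. Hence
$$
1-\|R\|=\lambda_{\min}\big\{D_0^{-1/2}(D_0-S/N)D_0^{-1/2}\big\}\ge\kappa^{-1}\min_z\Big\{1-\frac{N(z)}N\Big\}.
$$
The right side is bounded away from zero because the ratios of group sizes are bounded.

Finally, each binary value in arm $z$ is shared by at least $(N-1)S(z,z)$ units. Part (ii) then gives $\operatorname{tr}R\le1$ and $\beta=O(N^{-1/2})$. ∎
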